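\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\operatorname{\mathbb E}}
\renewcommand{\P}{\operatorname{\mathbb P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Kb}{\overline{K}}

\title[A Dickman factor for QuickQuant]{A Dickman factor for {\tt QuickQuant}: optimal density bound, unimodality, and tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for each $t\in[0,1]$, the limiting normalized cost of finding the $t$th quantile with {\tt QuickQuant} is distributed as a Dickman random variable plus an independent remainder. From this we prove two conjectures of Fill and Hung: the limiting densities $f_t$ are bounded by the optimal constant $e^{-\gamma}$, and they are unimodal. They are not log-concave for $t\notin\{0,1/2,1\}$. We also determine the linear term in the right tail: uniformly in $t\in[0,1/2]$,
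\[
\ln f_t(x)=-x\ln x-x\ln\ln x+\bigl[1+\ln\bigl(1+\sqrt{1-x^{-2t}}\bigr)+o(1)\bigr]x.
\]
Finer asymptotics are given for fixed~$t$. For lists of length~$n$, the tail of the normalized cost is asymptotic to the limiting tail throughout the range $x=o(\sqrt{n/\ln n})$.
\end{abstract}

\maketitle

\section{Introduction and summary}

\subsection{Introduction}
The algorithm {\tt QuickSelect}$(n,m)$ locates the $m$th smallest of $n$ keys. It compares a random pivot with all the other keys and, unless the pivot is the target, continues in the sublist holding the target. Write $C_{n,m}$ for the number of comparisons. In the regime $m/n\to t\in[0,1]$ the algorithm is called {\tt QuickQuant}.

The limit of $C_{n,m}/n$ is described by nested intervals. Start from $[L_0,R_0]=[0,1]$. Cut $[L_{k-1},R_{k-1}]$ at a uniformly distributed pivot, and let $[L_k,R_k]$ be the piece containing~$t$. Put
\[
\Delta_k:=R_k-L_k,\qquad J(t):=\sum_{k\ge1}\Delta_k,\qquad Z(t):=1+J(t).
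\]
The variables $J(t)$ and $J(1-t)$ have the same law. Gr\"ubel and R\"osler~\cite{GR} proved that $C_{n,m}/n$ converges in law to $Z(t)$. We use two further consequences of their work; see also \cite[Section~7.3 and Lemma~3.3]{FH}.
\begin{itemize}
\item[(G1)] The law of $Z(t)$ is weakly continuous in $t\in[0,1]$.
\item[(G2)] All the $Z(t)$ are stochastically dominated by a single random variable $V$ whose moment generating function is finite everywhere.
\end{itemize}

Hwang and Tsai~\cite{HT} showed that $J(0)$ has the \emph{Dickman distribution}, the law of the sum $D$ of the points of a Poisson process of intensity $1/s$ on $(0,1)$. Its density is $f_0=e^{-\gamma}\rho$, where $\gamma$ is Euler's constant, $\rho=0$ on $(-\infty,0)$, $\rho=1$ on $[0,1]$, and $u\rho'(u)=-\rho(u-1)$ for $u>1$. Moreover,
\[
\ln\E e^{\theta D}=I(\theta):=\int_0^\theta\frac{e^s-1}{s}\dd s .
\]
The function $\rho$ is log-concave (Hildebrand~\cite[Lemma~1]{Hi}). Let $\xi$ be the inverse of $I'$, so that $\xi(u)=\ln u+\ln\ln u+o(1)$ and $\xi'(u)\sim1/u$. De Bruijn~\cite{dB} proved that, as $u\to\infty$,
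\begin{equation}\label{dB}
f_0(u)\sim(2\pi u)^{-1/2}e^{-u\xi(u)+I(\xi(u))},\qquad\text{whence}\qquad \P(D>u)\sim\frac{f_0(u)}{\xi(u)} .
\end{equation}

Mahmoud, Modarres and Smythe~\cite{MMS} treated a uniformly random rank. Their limit law is that of one plus the sum of two independent Dickman variables. The starting point of this paper is that one of these two summands can be chosen to be \emph{independent of the rank}.

Fill and Hung~\cite{FH}, whose results we cite with the numbering of the September 2021 preprint, proved that $J(t)$ has a density $f_t\le10$ and that $f_t$ is Lipschitz continuous for $0<t<1$. They conjectured that $f_t\le e^{-\gamma}\approx0.5615$ (Remark~3.7). They also conjectured that $f_t$ is unimodal, and raised the possibility that it is log-concave (Remark~8.4). For both $f_t(x)$ and $\P(J(t)>x)$ they obtained the asymptotics $\exp[-x\ln x-x\ln\ln x+O(x)]$, without uniformity in $t$ in the lower bound for the density. In the upper bound for $\P(J(t)>x)$ their linear term is $(1+\ln2+o(1))x$. They transferred the tail estimates to $C_{n,m}/n$ for $x$ up to order $\ln n/\ln\ln n$ (Theorem~11.2).

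We know of no later improvement of these results. In related recent work, P{\l}echa~\cite{Pl} finds the leading logarithmic term of the tail when the cost is maximized over the rank. Iksanov and Iksanov~\cite{II} obtain precise tails of Dickman-like perpetuities by exponential change of measure, a technique we also use.

Throughout, $\E[X;A]$ means $\E[X\one(A)]$.

\subsection{Summary}
In Section~\ref{S:factor} we prove that $J(t)$ has the law of $D+W(t)$ with independent summands, and we describe the density of $W(t)$. The bound $e^{-\gamma}$ follows in Section~\ref{S:bound}. Section~\ref{S:Lip} gives a sharp Lipschitz constant and disproves log-concavity, and Section~\ref{S:uni} proves unimodality. In Section~\ref{S:mgf} we estimate the moment generating function of $W(t)$, which leads to the right-tail asymptotics of Section~\ref{S:tail}. Section~\ref{S:LD} treats large deviations of $C_{n,m}$ in a range that is optimal up to a factor of order $\sqrt{\ln n}$. We do not decide whether $f_{1/2}$ is log-concave.

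\section{The Dickman factor}\label{S:factor}

In this section we establish the decomposition on which the rest of the paper depends. Let $S_1>S_2>\cdots$ be the points of a Poisson process of intensity $1/s$ on $(0,1)$; equivalently, they are the partial products of independent Uniform$(0,1)$ variables. Put
\[
W:=S_1+S_2+S_3+\cdots,\qquad B:=S_1-S_2+S_3-\cdots .
\]
Then $0<B<\min\{1,W\}$, and
\begin{equation}\label{fix}
(B,W)\overset{\mathcal L}{=}U\cdot(1-B,\,1+W)
\end{equation}
with $U$ uniform and independent of $(B,W)$. The density $2(1-b)$ on $(0,1)$ is preserved by the contraction $B\mapsto U(1-B)$, so it is the density of $B$. We have $\E B=1/3$ and $\E W=1$.

For $0\le b<1$ and $y\ge1$, set $H_y:=1+W+y(1-B)$ and
\begin{equation}\label{Kdef}
K_b(y):=\E\bigl[H_y^{-1};\ yB<2+W,\ bH_y<2+W-B\bigr],\qquad K:=K_0 .
\end{equation}
Clearly $K_b(y)$ is nonincreasing in each of $b$ and $y$. For $0<b<1$, define $k(b,x):=b^{-1}K_b(x/b)$ if $x>b$, and $k(b,x):=0$ otherwise.

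\begin{theorem}\label{T:factor}
For every $t\in[0,1]$ we have $J(t)\overset{\mathcal L}{=}D+W(t)$, where $D$ has the Dickman distribution and $W(t)$ is independent of $D$. Here $W(0)=W(1)=0$, and for $0<t<1$ the variable $W(t)$ has density
\[
w_t(x):=\tfrac12\,[k(t,x)+k(1-t,x)].
\]
\end{theorem}

\begin{lemma}\label{L:k}
The function $k$ is a density of $(B,W)$. It is continuous on $\{0<b<1,\ x>b\}$ and satisfies $k(b,x)\le b^{-1}\P(W>x-2)$. Moreover,
\begin{equation}\label{flat}
k(b,x)=b^{-1}K(x/b)>0\qquad\text{for }b<x\le2-b .
\end{equation}
\end{lemma}

\begin{proof}
We can write $(B,W)=(S_1-(1-B')S_2,\ S_1+(1+W')S_2)$, where $(B',W')$ is a copy of $(B,W)$ independent of $(S_1,S_2)$. The pair $(S_1,S_2)$ has density $1/s_1$ on $0<s_2<s_1<1$. Given $(B',W')$, the linear map $(s_1,s_2)\mapsto(b,x)$ has determinant $c=2+W'-B'$ and inverse
\[
s_1=\frac{b(1+W')+x(1-B')}{c},\qquad s_2=\frac{x-b}{c}.
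\]
The conditional density of $(B,W)$ is therefore $1/(cs_1)$ on the set where
\begin{equation}\label{constr}
x>b,\qquad xB'<b(2+W'),\qquad (x-1)(1-B')<(1-b)(1+W').
\end{equation}
Taking expectations gives $k$.

Since $(B',W')$ has a density, it gives no mass to lines, and continuity follows by bounded convergence. If $x\ge2+W'$, the last two conditions in~\eqref{constr} force $B'<b$ and $B'>b$, respectively; this gives the upper bound. If $x\le2-b$, the last condition always holds; this gives~\eqref{flat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:factor}]
We need only consider $0<t<1$. Run the search for a Uniform$(0,1)$ target $T$ that is independent of the randomness used for the pivots. Let $\epsilon_j:=\one(L_j>L_{j-1})$. Given the first $j-1$ steps, $T$ is uniform on $[L_{j-1},R_{j-1}]$, so each piece is retained with probability proportional to its length. Hence the ratios $\Delta_j/\Delta_{j-1}$ have density $2u$ on $(0,1)$, the $\epsilon_j$ are fair bits, and all these variables are independent. In particular, $\{\Delta_j:j\ge1\}$ is a Poisson process of intensity $2/s$. Also,
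\[
T=\lim_j L_j=\sum_{j\ge1}\epsilon_j(\Delta_{j-1}-\Delta_j).
\]

Call $\Delta_j$ a \emph{switch} if $\epsilon_{j+1}\ne\epsilon_j$. The indicators of these events, together with $\epsilon_1$, are again independent fair bits. By Poisson thinning, the switches and the non-switches form two Poisson processes of intensity $1/s$, independent of each other and of $\epsilon_1$. Take $S_1>S_2>\cdots$ to be the switches, and let $D$ be the sum of the non-switches. Then $J(T)=D+W$. The series for $T$ telescopes between consecutive switches, so
\begin{equation}\label{TB}
T=B\ \text{ if }\epsilon_1=0,\qquad T=1-B\ \text{ if }\epsilon_1=1 .
\end{equation}
Thus $D$ is independent of $(T,W)$, and $(T,W)$ has density $w_t(x)$ at $(t,x)$.

Conditioning on $T$ proves the theorem for almost every $t$. By Lemma~\ref{L:k} and dominated convergence, $t\mapsto w_t$ is continuous from $(0,1)$ to $L^1$. Together with (G1), this extends the result to every $t$.
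\end{proof}

\section{Optimal uniform bound on the density functions}\label{S:bound}

We can now settle the first conjecture of Fill and Hung.

\begin{theorem}\label{T:bound}
For all $t\in[0,1]$ and all $x$ we have $f_t(x)\le e^{-\gamma}$. The inequality is strict for $0<t<1$, and $\sup_xf_t(x)\to e^{-\gamma}$ as $t\downarrow0$.
\end{theorem}

\begin{proof}
We have $0\le\rho\le1$, and Theorem~\ref{T:factor} gives
\begin{equation}\label{conv}
f_t(x)=e^{-\gamma}\E\rho(x-W(t)).
\end{equation}
For $0<t<1$ both sides are continuous, so this holds for every $x$.

Equality in the bound requires $W(t)\in[x-1,x]$ almost surely. If $0<t\le1/2$, then by Lemma~\ref{L:k} the density $w_t$ is positive on $(t,2-t]$ and slightly beyond. This is an interval of length greater than~$1$, so equality is impossible. Finally, (G1) gives $\int_0^1f_t\to\int_0^1f_0=e^{-\gamma}$ as $t\downarrow0$.
\end{proof}

\section{Lipschitz constant and failure of log-concavity}\label{S:Lip}

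In this section we differentiate~\eqref{conv}. Put $c_1:=e^{-\gamma}K(1)/2$. Since $K(1)=\E(2+W-B)^{-1}$, Jensen's inequality and $W>B$ give $3/8\le K(1)\le1/2$. Thus $0.105<c_1<0.141$.

\begin{theorem}\label{T:Lip}
Let $0<t<1$.

{\rm(a)} The density $f_t$ is continuously differentiable except at $t$ and $1-t$. At these points $f_t'$ jumps upward by $c_1/t$ and $c_1/(1-t)$, respectively; the jumps add when $t=1/2$.

{\rm(b)} The density $f_t$ is Lipschitz with constant $c_1/[t(1-t)]$. This constant is optimal for $t=1/2$ and asymptotically optimal as $t\to0$ or $t\to1$.

{\rm(c)} If $t\ne1/2$, then $f_t$ is not log-concave.
\end{theorem}

By (a), $c_1$ is the constant of the same name in \cite[Lemma~8.1]{FH}.

\begin{proof}
Let $\psi:=-\rho'$ on $(1,\infty)$ and $\psi:=0$ elsewhere. This is a bounded probability density, and $\rho(u)=\one(u\ge0)-\int_{-\infty}^u\psi$. By~\eqref{conv}, $f_t$ is absolutely continuous with
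\begin{equation}\label{deriv}
f_t'=e^{-\gamma}(w_t-\psi*w_t).
\end{equation}
The convolution is continuous. The function $k(b,\cdot)$ jumps from $0$ to $K(1)/b$ at $b$, and is continuous and nonincreasing afterwards. This proves (a).

Both $w_t$ and $\psi*w_t$ take values between $0$ and $K(1)/[2t(1-t)]$, which gives the bound in (b). Optimality follows from $f_t'(t+)=c_1/t$ for $t<1/2$ and $f_{1/2}'(\frac12+)=4c_1$.

If $t<1/2$, then $f_t(1-t)>0$ by~\eqref{conv}. So the derivative of $\ln f_t$ jumps upward at $1-t$, which proves (c).
\end{proof}

\section{Unimodality of the density functions}\label{S:uni}

In this section we prove the second conjecture of Fill and Hung.

\begin{theorem}\label{T:uni}
For every $t\in[0,1]$ the density $f_t$ is unimodal.
\end{theorem}

Convolution with the log-concave function $\rho$ preserves unimodality, but $w_t$ has two modes when $t\ne1/2$. We therefore need some quantitative information. Write $\Kb(y):=\int_y^\infty K$, and let $\partial^+$ denote the upper right Dini derivative.

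\begin{lemma}\label{L:K}
{\rm(a)} For $1\le y\le3$ we have $\frac14\le\frac3{6+2y}\le K(y)\le\frac12$.

{\rm(b)} We have $\Kb(3)\le\frac75$.

{\rm(c)} For $y\ge3$ we have $K(y)\ge\frac{24}{7(y+1)^2}$ and $\Kb(y)\le\frac{19}{35}+\frac{24}{7(y+1)}$.
\end{lemma}

\begin{proof}
(a) For $y\le3$ the condition $yB<2+W$ always holds. Apply Jensen's inequality with $\E H_y=2+2y/3$, and note that $H_y\ge2$.

(b) By~\eqref{flat}, $\int_1^{(2-b)/b}K\le\int k(b,x)\dd x=2(1-b)$ for almost every $b$. Hence $\Kb(1)\le2$. By (a), $\int_1^3K\ge\frac32\ln\frac32>\frac35$.

(c) Put $\beta:=2/(y-1)\le1$ and $p:=\P(B<\beta)=\beta(2-\beta)$. On $\{B<\beta\}$ we have $yB<2+W$. Also $H_y\le y+1+(W-B)$, where $W-B>0$ has mean $2/3$. By the Cauchy--Schwarz inequality,
\[
K(y)\ge\frac{p^2}{(y+1)p+\frac23}.
\]
Since $(y+1)p=4+2\beta(1-\beta)\ge4$, the first bound follows. Integrating it over $[3,y]$ and using (b) gives the second.
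\end{proof}

For the rest of the section fix $0<t\le1/2$, and write $k_1:=k(t,\cdot)$ and $k_2:=k(1-t,\cdot)$.

\begin{lemma}\label{L:k2}
Let $u>t$ and $y:=u/t$. Then
\[
k_2(1+u)\le\int_y^\infty\frac{K(z)\dd z}{y+1+(1-t)(z-y)}\le\frac{\Kb(y)}{y+1},
\qquad
\partial^+k_2(1+u)\le-\frac{k_1(u)}{y+1}.
\]
\end{lemma}

\begin{proof}
By~\eqref{fix}, $k(b,x)=\int_1^{1/b}k(1-bv,xv-1)\dd v$ almost everywhere. For $x>2-b$, the substitution $z=(xv-1)/(1-bv)$ turns this into
\[
k(b,x)=\int_{(x-1)/(1-b)}^\infty\frac{K_{b'}(z)}{bz+x}\dd z,\qquad b':=\frac{x-b}{bz+x}.
\]
Both sides are continuous, so this identity holds whenever $x>2-b$.

Take $b=1-t$ and $x=1+u$. The lower limit is $y$, and $bz+x=y+1+(1-t)(z-y)$. Since $K_{b'}\le K$, the first assertion follows. For fixed $z$ the integrand is nonincreasing in $x$, because $b'$ increases. The lower limit moves at speed $1/t$, and the integrand there equals $K_t(y)/(y+1)=tk_1(u)/(y+1)$. This gives the second assertion.
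\end{proof}

By~\eqref{deriv}, $2e^\gamma f_t'=G:=G_1+G_2$, where $G_i:=k_i-\psi*k_i$. The function $G$ is continuous on $(1-t,\infty)$. Recall that $\psi(v)=1/v$ for $1<v<2$.

\begin{lemma}\label{L:middle}
If $1+t<x<2+t$ and $G(x)=0$, then $\partial^+G(x)<0$.
\end{lemma}

\begin{proof}
Put $u:=x-1$, $w:=k_1+k_2$, and $A_j:=\int_t^uw(v)(x-v)^{-j}\dd v$. Then
\[
G(x)=w(x)-A_1,\qquad \partial^+G(x)=\partial^+w(x)-w(u+)+A_2 .
\]
Suppose the lemma fails at $x$. Since $k_1$ and $k_2$ are nonincreasing near $x$, we then have
\begin{equation}\label{bad}
A_1=w(x),\qquad A_2\ge w(u+)-\partial^+k_2(x)\ge w(u+).
\end{equation}
We reach a contradiction in each of three cases.

\smallskip\noindent\emph{Case 1}: $u\ge1-t$. Here $w$ is nonincreasing on $(u,\infty)$, so $A_2<A_1=w(x)\le w(u+)$.

\smallskip\noindent\emph{Case 2}: $u<1-t$ and $u\le3t$. On $(t,1-t)$ we have $w(v)=K(v/t)/t$. Also $u-t\le\min\{2t,1-2t\}\le1/2$. By Lemma~\ref{L:K}(a),
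\[
A_2<\frac{u-t}{2t}\le\frac1{4t}\le w(u+).
\]

\smallskip\noindent\emph{Case 3}: $3t<u<1-t$. Put $y:=u/t>3$ and $\ell:=u-t<1$. From $\ln(1+\ell)\ge2\ell/(2+\ell)$ we get
\[
\int_0^\ell\frac{r\dd r}{(1+r)^2}\ge\frac{\ell^2}{(1+\ell)(2+\ell)}\ge\frac\ell3\int_0^\ell\frac{\dd r}{(1+r)^2}.
\]
As $k_1(u-r)$ is nondecreasing in $r\in(0,\ell)$, it follows that
\[
A_1-\Bigl(1+\frac\ell3\Bigr)A_2=\int_0^\ell\frac{(r-\ell/3)\,k_1(u-r)}{(1+r)^2}\dd r
\ge k_1\Bigl(u-\frac\ell3\Bigr)\int_0^\ell\frac{r-\ell/3}{(1+r)^2}\dd r\ge0 .
\]
Combining this with~\eqref{bad} and both parts of Lemma~\ref{L:k2}, we find
\[
k_1(u)+\frac{\Kb(y)}{y+1}\ge w(x)=A_1\ge\Bigl(1+\frac\ell3\Bigr)\frac{y+2}{y+1}\,k_1(u).
\]
Now $k_1(u)=K(y)/t$, $\ell=t(y-1)$, $1/t>y+1$, and $(y-1)(y+2)\ge\frac58(y+1)^2$. By the first bound in Lemma~\ref{L:K}(c),
\[
\Kb(y)\ge K(y)\Bigl[\frac1t+\frac{(y-1)(y+2)}3\Bigr]\ge\frac{24}{7(y+1)}+\frac57 .
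\]
This contradicts the second bound there.
\end{proof}

\begin{lemma}\label{L:right}
The function $G(x)/\rho(x-t)$ is nonincreasing on $[2+t,\infty)$.
\end{lemma}

\begin{proof}
We first show that $G_2(2+t)<0$. Apply Lemma~\ref{L:k2} with $y=1+1/t\ge3$, and put $\phi(z):=[y+1+(1-t)(z-y)]^{-1}$ for $z\ge y$. The difference $\phi-t/2$ is positive only on an interval of length $(y-3)/(1-t)$, and it is at most $\frac{t}{1+2t}-\frac t2\le\frac t2(1-t)$. Since $K$ is nonincreasing,
\[
k_2(2+t)\le\int_y^\infty K\phi\le\frac t2\bigl[\Kb(y)+(y-3)K(y)\bigr]\le\frac t2\Kb(3)\le\frac{7t}{10}.
\]
On the other hand, \eqref{flat} and Lemma~\ref{L:K}(a) give
\[
(\psi*k_2)(2+t)\ge\int_{1-t}^{1+t}\frac{3\dd v}{(6-6t+2v)(2+t-v)}\ge\frac{3t}{4+t-3t^2}\ge\frac{36t}{49},
\]
where the second inequality is the midpoint bound for a convex integrand. As $36/49>7/10$, the claim follows.

Let $b_1:=t$ and $b_2:=1-t$. For $x>b_i$ write $k_i(x)=k_i(b_i+)-\nu_i((b_i,x])$, where $\nu_i$ is a positive measure on $(b_i,\infty)$. Then
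\[
G_i(x)=k_i(b_i+)\,\rho(x-b_i)-\int\rho(x-v)\,\nu_i(\mathrm dv).
\]
By log-concavity, $\rho(x-v)/\rho(x-b)$ is nondecreasing in $x>b$ whenever $v\ge b$. Hence $G_i(x)/\rho(x-b_i)$ is nonincreasing for $i=1,2$. In the product
\[
\frac{G_2(x)}{\rho(x-t)}=\frac{G_2(x)}{\rho(x-b_2)}\cdot\frac{\rho(x-b_2)}{\rho(x-t)},\qquad x\ge2+t,
\]
the first factor is negative and nonincreasing, and the second is positive and nondecreasing. So the product is nonincreasing too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:uni}]
The cases $t=0,1$ are clear, so by symmetry let $0<t\le1/2$. On $(t,1+t]$ we have $G=k_1+k_2>0$. Since $f_t$ is integrable, $G$ has a first zero $x_0>1+t$.

Suppose that $G(x_1)>0$ for some $x_1\in(x_0,2+t]$. At the last zero of $G$ before $x_1$ we would have $\partial^+G\ge0$, contrary to Lemma~\ref{L:middle}. So $G\le0$ on $[x_0,\max\{x_0,2+t\}]$, and then on $[x_0,\infty)$ by Lemma~\ref{L:right}.
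\end{proof}

\section{The moment generating function of $W(t)$}\label{S:mgf}

In this section we estimate $M_t(\theta):=\E e^{\theta W(t)}$. Write
\[
q(s):=e^s/s,\qquad\tau:=\min\{t,1-t\},\qquad\delta:=|1-2t|.
\]
Each of $I(\theta)$, $I'(\theta)$, $I''(\theta)$ is asymptotic to $q(\theta)$ as $\theta\to\infty$.

\begin{proposition}\label{P:mgf}
As $\theta\to\infty$:

{\rm(a)} uniformly in $t\in[0,1]$, $\ \ln M_t(\theta)=\bigl[\sqrt{1-e^{-2\tau\theta}}+o(1)\bigr]q(\theta)$;

{\rm(b)} for fixed $t$ with $0<\delta<1$, $\ \ln M_t(\theta)=I(\theta)-[\frac12+o(1)]\,q(\delta\theta)$;

{\rm(c)} $M_{1/2}(\theta)\sim2p_*\theta e^{I(\theta)}$, with the constant $p_*\in(0,\infty)$ of Lemma~\ref{L:center}.
\end{proposition}

Let $\sigma(s)\in\{-1,1\}$, $s>0$, change sign at the points of a Poisson process of intensity $q$ on $(0,\infty)$, with $\sigma(1)$ a fair sign independent of that process. The same is then true of $\sigma(s)$ for each fixed $s$. Put $X_\theta:=\int_0^\theta\sigma(s)\dd s$. This is the telegraph process of Goldstein and Kac~\cite{Kac} with a variable rate; rates proportional to $1/s$ are studied in~\cite{EVW}.

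In the proof of Theorem~\ref{T:factor}, change the measure by the factor $e^{\theta W-I(\theta)}$. The points $\theta S_j$ then form a Poisson process of intensity $q$ on $(0,\theta)$, and $T$ has density $M_t(\theta)e^{-I(\theta)}$. By~\eqref{TB}, $\theta(2T-1)$ then has the law of $X_\theta$. So $X_\theta$ has the continuous density on $[-\theta,\theta]$ given by
\begin{equation}\label{pM}
p_\theta((2t-1)\theta)=\frac{M_t(\theta)}{2\theta e^{I(\theta)}}.
\end{equation}

\begin{lemma}\label{L:mono}
The function $p_\theta$ is even, and it is nonincreasing on $[0,\theta]$.
\end{lemma}

\begin{proof}
For $a,b\ge0$ and $s:=a+b$, let $\chi(a,b):=M_{a/s}(s)$, with $\chi(0,0):=1$. This function equals $1$ on the axes and is continuous by (G1) and (G2). Put $\Phi:=se^{I(s)}\chi=s\E e^{sJ(a/s)}$. Conditioning on the first pivot gives
\[
\Phi(a,b)=\int_0^aq(u+b)\Phi(u,b)\dd u+\int_0^bq(a+v)\Phi(a,v)\dd v .
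\]
Let $\chi_1,\chi_2$ be these two integrals divided by $se^{I(s)}$, so that $\chi=\chi_1+\chi_2$. The logarithmic derivative of $se^{I(s)}$ is $q=q(s)$. Hence $\partial_a\chi_1=q\chi_2$ and $\partial_b\chi_2=q\chi_1$, and so
\[
\partial_b\partial_a\chi_1+\partial_a\partial_b\chi_2=\omega(s)\chi,\qquad\omega(s):=q^2+q'=\frac{e^{2s}-e^s+se^s}{s^2}>0 .
\]
Integrating over a rectangle whose lower left corner tends to the origin, we obtain
\[
\chi=1+\Omega\chi,\qquad\Omega\phi(a,b):=\int_0^a\!\!\int_0^b\omega(u+v)\phi(u,v)\dd v\dd u .
\]
Since $s\omega(s)$ is bounded near $0$, iteration of this Volterra equation gives $\chi=\sum_{j\ge0}\Omega^j1$.

Write $\phi_s(d):=\phi(\frac{s+d}2,\frac{s-d}2)$ for $|d|\le s$, and $\phi_s(d):=0$ otherwise. Then
\[
(\Omega\phi)_s=\frac12\int_0^s\omega(r)\,\bigl(\phi_r*\one_{[r-s,\,s-r]}\bigr)\dd r .
\]
Nonnegative even functions that are nonincreasing on $[0,\infty)$ are mixtures of indicators of centered intervals, so they are closed under convolution (Wintner's theorem). By induction every $(\Omega^j1)_s$ is such a function, and hence so is their sum. Now use~\eqref{pM}.
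\end{proof}

\begin{lemma}\label{L:cgf}
For all $\kappa,\theta>0$,
\[
\Bigl|\ln\E e^{\kappa X_\theta}-\int_0^\theta\bigl(\sqrt{q(s)^2+\kappa^2}-q(s)\bigr)\dd s\Bigr|\le2 .
\]
\end{lemma}

\begin{proof}
Put $m_j(s):=\E[\sigma(s)^je^{\kappa X_s}]$ for $j=0,1$. The forward equations are $m_0'=\kappa m_1$ and $m_1'=\kappa m_0-2qm_1$. So $r:=m_1/m_0\in(-1,1)$ satisfies
\[
r'=\kappa(1-r^2)-2qr,\qquad r(0+)=0,\qquad\ln m_0(\theta)=\kappa\int_0^\theta r .
\]
We have $r\ge0$, because $r'>0$ wherever $r\le0$.

Let $r_*:=(\sqrt{q^2+\kappa^2}-q)/\kappa\in(0,1)$, which solves $\kappa(1-r_*^2)=2qr_*$. It starts at $0$, increases on $(0,1)$, and then decreases, so $\int_0^\infty|r_*'|\le2$. Moreover,
\[
(r-r_*)'=-[\kappa(r+r_*)+2q](r-r_*)-r_*',
\]
and the bracket is at least $\kappa$. Hence $|r-r_*|'\le-\kappa|r-r_*|+|r_*'|$ almost everywhere. Integration gives $\kappa\int_0^\theta|r-r_*|\le2$.
\end{proof}

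\begin{lemma}\label{L:far}
As $d\to\infty$, uniformly in $\theta\ge d$,
\[
-\ln p_\theta(d)\sim\frac{q(d)}{1+\sqrt{1-e^{d-\theta}}}.
\]
\end{lemma}

\begin{proof}
It suffices to consider sequences along which $\theta-d\to\ell\in[0,\infty]$. Fix $\lambda>0$ and put $g(u):=q(d+u)/q(d)$, which tends to $e^u$. By Lemma~\ref{L:cgf},
\begin{align*}
\frac{\ln\E e^{\lambda q(d)(X_\theta-d)}}{q(d)}
&=\int_{-d}^{\theta-d}\bigl[\sqrt{\lambda^2+g^2}-g-\lambda\one(u<0)\bigr]\dd u+o(1)\\
&\to\Lambda(\lambda):=\int_{-\infty}^{\ell}\bigl[\sqrt{\lambda^2+e^{2u}}-e^u-\lambda\one(u<0)\bigr]\dd u .
\end{align*}
To justify the limit, note that $q'/q\ge1/2$ on $[2,\infty)$. So the integrand is bounded in absolute value by $\lambda^2/(2g)\le\lambda^2e^{-u/2}$ for $u>0$, and by $g\le e^{u/2}$ for $2-d<u<0$. The remaining range contributes at most $\int_0^2\min\{\lambda,q(s)/q(d)\}\dd s=o(1)$.

Direct integration gives
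\[
\Lambda'(\lambda)=\ln\frac{2\lambda}{\lambda e^{-\ell}+\sqrt{1+\lambda^2e^{-2\ell}}},\qquad
\lambda\Lambda'(\lambda)-\Lambda(\lambda)=\lambda+e^\ell-\sqrt{\lambda^2+e^{2\ell}},
\]
where the last expression is read as $\lambda$ if $\ell=\infty$. Thus $\Lambda'$ increases continuously and strictly from $-\infty$ to $\ell$. It takes the value $z<\ell$ at $\lambda=e^z/(2\sqrt{1-e^{z-\ell}})$. Under these conditions, the one-sided G\"artner--Ellis theorem (Plachky and Steinebach~\cite{PS}) states that
\[
-\frac{\ln\P(X_\theta-d>z)}{q(d)}\to\lambda z-\Lambda(\lambda)=\frac{e^z}{1+\sqrt{1-e^{z-\ell}}},\qquad z<\ell .
\]
The limit is continuous and strictly increasing in $z$.

By Lemma~\ref{L:mono}, for fixed $\varepsilon>0$ and large $d$,
\[
\P(d<X_\theta\le d+\varepsilon)\le\varepsilon\,p_\theta(d)\le\P(X_\theta>d-\varepsilon).
\]
Letting $\varepsilon\downarrow0$ after $d\to\infty$ gives the required upper bound on $p_\theta(d)$, and also the lower bound if $\ell>0$. If $\ell=0$, then $M_t\ge1$ and~\eqref{pM} give $-\ln p_\theta(d)\le I(\theta)+\ln(2\theta)\sim q(d)$.
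\end{proof}

\begin{lemma}\label{L:center}
The limit $p_*:=\lim_{\theta\to\infty}p_\theta(0)$ exists and lies in $(0,\infty)$.
\end{lemma}

\begin{proof}
Put $Y_\theta:=\sigma(1)(X_\theta-X_1)$. For $1\le s<s'$ we have $\E[\sigma(s)\sigma(s')]=\exp(-2\int_s^{s'}q)\le e^{-2q(s)(s'-s)}$. Hence $\E(Y_{\theta'}-Y_\theta)^2\le\int_\theta^\infty\mathrm ds/q(s)$ for $1\le\theta<\theta'$, and $Y_\theta$ converges in $L^2$ to some $Y_\infty$.

For $2<\theta\le\infty$ we have $\P(|Y_\theta|=1)=0$. Indeed, if $\sigma$ has no sign change in $(1,\theta)$, then $Y_\theta=\theta-1$. Otherwise, given the later changes, $Y_\theta$ is an affine function with slope $2$ of the time of the first change, and that time has no atoms.

The variables $\sigma(1)$, $\sigma(1)X_1$ and $Y_\theta$ are independent. By~\eqref{TB}, the second has a density $h$ given by $h(1-2b)=\frac12e^{-I(1)}\int e^xk(b,x)\dd x$ for $0<b<1$. This density is bounded by $2p_1(0)$, and by Lemma~\ref{L:k} it is continuous except possibly at $\pm1$. Therefore, for $\theta>2$,
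\[
p_\theta(0)=\E h(-Y_\theta)\to\E h(-Y_\infty)<\infty .
\]
The limit is positive because $p_\theta(0)=\max p_\theta$ and the $X_\theta$ are tight.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:mgf}]
Parts (b) and (c) follow from~\eqref{pM} and Lemmas~\ref{L:far} and~\ref{L:center}. For (a), put $d:=\delta\theta=\theta-2\tau\theta$. By~\eqref{pM} we must show that
\[
-\ln p_\theta(d)=\bigl[1-\sqrt{1-e^{d-\theta}}+o(1)\bigr]q(\theta).
\]
If $d\ge\theta/2$, this follows from Lemma~\ref{L:far}, since $q(d)/q(\theta)=e^{d-\theta}+O(1/\theta)$. If $d<\theta/2$, then $p_\theta(\theta/2)\le p_\theta(d)\le p_\theta(0)$, and both sides are $o(q(\theta))$.
\end{proof}

\section{Right-tail asymptotics}\label{S:tail}

We now convert Proposition~\ref{P:mgf} into pointwise estimates. Define
\[
\Gamma(x):=(2\pi x)^{-1/2}\exp\bigl[-x\,\xi(x/2)+2I(\xi(x/2))\bigr].
\]
This is the saddle-point approximation to the random-rank density $f_0*f_0$.

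\begin{theorem}\label{T:tail}
The following hold as $x\to\infty$.

{\rm(a)} Uniformly in $t\in[0,1]$, with $\tau=\min\{t,1-t\}$,
\[
\ln f_t(x)=-x\ln x-x\ln\ln x+\bigl[1+\ln\bigl(1+\sqrt{1-x^{-2\tau}}\bigr)+o(1)\bigr]x .
\]

{\rm(b)} For fixed $t\notin\{0,1/2,1\}$, with $\delta=|1-2t|$,
\[
f_t(x)=\Gamma(x)\exp\Bigl[-(1+o(1))\frac{(\frac12x\ln x)^\delta}{2\delta\ln x}\Bigr].
\]

{\rm(c)} For the median, $f_{1/2}(x)\sim2p_*\,\Gamma(x)\ln x$.

All three statements remain true with $f_t(x)$ replaced by $\P(J(t)>x)\ln x$.
\end{theorem}

Thus the linear coefficient is $1+\ln2$ for every fixed $t\in(0,1)$. The transition to the Dickman value $1$ occurs for $\tau$ of order $1/\ln x$.

\begin{proof}
Given $\theta>0$, put $\mu:=I'(\theta)$ and $\tilde f(u):=f_0(u)e^{\theta u-I(\theta)}$. Let $\widetilde W$ have the law $e^{\theta v}\P(W(t)\in\mathrm dv)/M_t(\theta)$. By Theorem~\ref{T:factor},
\begin{equation}\label{tilt}
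f_t(x)=e^{-\theta x+I(\theta)}M_t(\theta)\,\E\tilde f(x-\widetilde W).
\end{equation}
The function $u\xi(u)-I(\xi(u))$ has derivative $\xi(u)$ and second derivative asymptotic to $1/u$. So~\eqref{dB} and Taylor's formula give, as $\theta\to\infty$ and $u/\mu\to1$,
\begin{equation}\label{local}
\tilde f(u)=\frac{1+o(1)}{\sqrt{2\pi\mu}}\exp\Bigl[-(1+o(1))\frac{(u-\mu)^2}{2\mu}\Bigr].
\end{equation}
Since $\tilde f$ is log-concave, \eqref{local} shows that its maximum is attained within $\sqrt\mu$ of $\mu$ for large $\theta$. Hence $\sup\tilde f=O(\mu^{-1/2})$.

(a) It suffices to consider sequences along which $\sqrt{1-x^{-2\tau}}$ has a limit $a$. Choose $\theta$ so that $\mu=x/(1+a)$. Then
\[
\theta=\ln x+\ln\ln x-\ln(1+a)+o(1).
\]
For fixed real $s$ we have $e^{-2\tau(\theta+s)}-x^{-2\tau}\to0$, because $\theta+s\sim\ln x$. Proposition~\ref{P:mgf}(a) therefore gives $\mu^{-1}\ln M_t(\theta+s)\to ae^s$, and so $\mu^{-1}\ln\E e^{s\widetilde W}\to a(e^s-1)$. By Chernoff's bound, $\widetilde W/\mu\to a$ in probability; that is, $(x-\widetilde W)/\mu\to1$. By~\eqref{local} and the bound on $\sup\tilde f$, the expectation in~\eqref{tilt} is $e^{o(x)}$. Hence $\ln f_t(x)=-\theta x+(1+a)\mu+o(x)$, as required.

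(b) Choose $\theta$ so that $\mu=x/2$, and put $R:=q(\delta\theta)/2$. Then $R\sim(\frac12x\ln x)^\delta/(2\delta\ln x)$, and $h:=\sqrt{R/\mu}\to0$. For fixed real $s$, Proposition~\ref{P:mgf}(b) gives
\[
\ln\E e^{sh(\widetilde W-\mu)}=I(\theta+sh)-I(\theta)-sh\mu+o(R)=\bigl[\tfrac12s^2+o(1)\bigr]R .
\]
By Chernoff's bound, $(\widetilde W-\mu)/\sqrt{R\mu}\to0$ in probability. Since $\ln\mu=o(R)$, the expectation in~\eqref{tilt} is $e^{o(R)}$. Now apply Proposition~\ref{P:mgf}(b) to $M_t(\theta)$.

(c) Again let $\mu=x/2$. Proposition~\ref{P:mgf}(c) gives $\E e^{s(\widetilde W-\mu)/\sqrt\mu}\to e^{s^2/2}$, so $(\widetilde W-\mu)/\sqrt\mu$ is asymptotically standard normal. By~\eqref{local} and the boundedness of $\sqrt\mu\,\tilde f$, the expectation in~\eqref{tilt} is asymptotic to $(4\pi\mu)^{-1/2}=(2\pi x)^{-1/2}$. Since $\theta\sim\ln x$, the claim follows.

Finally, \eqref{tilt} holds with $\theta\P(J(t)>x)$ on the left if $\tilde f(u)$ is replaced by $\theta\P(D>u)e^{\theta u-I(\theta)}$. This function is also log-concave, and it satisfies~\eqref{local} by~\eqref{dB}. The same proofs therefore apply.
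\end{proof}

\section{Large deviations for {\tt QuickSelect}$(n,m)$}\label{S:LD}

In this section we compare $C_{n,m}$ with the limit variable at the matching quantile. The upper bound is a stochastic domination of the kind proved by Kodaj and M\'ori~\cite{KM}; the new part is the lower bound.

\begin{theorem}\label{T:LD}
Let $x_n=o(\sqrt{n/\ln n})$. Uniformly in $1\le m\le n$ and $0\le x\le x_n$, with $t:=(m-1)/(n-1)$,
\[
\P\bigl(C_{n,m}>(n-1)x\bigr)=(1+o(1))\,\P(Z(t)>x)\qquad\text{as }n\to\infty .
\]
\end{theorem}

In particular, if $m/n$ has a limit in $(0,1)$ and $x\to\infty$ in this range, then by Theorem~\ref{T:tail}(a) the left side is $\exp[-x\ln x-x\ln\ln x+(1+\ln2+o(1))x]$.

\begin{proof}
We may assume that $x_n\to\infty$. Write $N:=n-1$, $Z:=Z(t)$, and $\varepsilon:=n^{-1/10}$.

\smallskip\noindent\emph{Step 1: regularity of the tail.}
The hazard rate of $D$ is nondecreasing, by log-concavity. On $(-\infty,x_n]$ it is therefore at most $\lambda:=\ln[\P(D>x_n)/\P(D>x_n+1)]$. By~\eqref{dB}, $e^\lambda\sim x_n\ln x_n$. Conditioning on $W(t)$ in Theorem~\ref{T:factor} gives
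\begin{equation}\label{haz}
\P(Z>y-h)\le e^{\lambda h}\P(Z>y)\qquad(y\le x_n+1,\ h\ge0).
\end{equation}
By Theorem~\ref{T:tail}(a), $\E[Z;Z>2x_n]=o(\P(Z>x_n))$ uniformly in $t$. So for large $n$,
\begin{equation}\label{mean}
\E[Z;Z>y]\le3x_n\P(Z>y)\qquad(y\le x_n).
\end{equation}

\smallskip\noindent\emph{Step 2: a coupling.}
Let points fall on $(0,1+1/N)$ as a unit-rate space--time Poisson process. Each point that falls in the current interval $[L_k,R_k]$ is used as the next pivot; this constructs $Z$. Divide $(0,1)$ into $N$ equal cells, representing in order the keys other than the target. Exactly $m-1$ of them lie to the left of $t$. The extra cell $(1,1+1/N)$ represents the target. A key arrives when its cell first receives a point. The arrival order is uniformly random, and we let {\tt QuickSelect} always pivot on the earliest key of its sublist.

Until the target arrives, the sublist consists of the target and the cells wholly inside the current interval. A partitioning step made while that interval is $[L_k,R_k]$ thus costs between $N\Delta_k-2$ and $N\Delta_k$. There is at most one such step for each $k$. Hence $C_{n,m}\le NZ$, which proves the upper bound.

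Let $\nu:=\min\{k:\Delta_k<\varepsilon\}$ and $Z':=\sum_{k<\nu}\Delta_k$, so that $\nu\le Z'/\varepsilon$. Call a point \emph{bad} if it falls while the current interval has length at least $\varepsilon$, and it lands either in the extra cell or in the part of the current interval not covered by whole cells. If no point is bad, each of the first $\nu$ pivots is a step of {\tt QuickSelect}, and so
\begin{equation}\label{good}
C_{n,m}\ge NZ'-2\nu\ge NZ'\bigl(1-2/(N\varepsilon)\bigr).
\end{equation}

\smallskip\noindent\emph{Step 3: bad points are negligible.}
At any time the bad locations have measure at most $3/N$. Inserting an additional point while the current length is $\Delta_k$ increases $Z$ by at most $\Delta_k$. Indeed, every later pivot was already a pivot before the insertion, and the interval it creates can only shrink. Given the sequence of intervals, the mean time spent in the $k$th is $1/\Delta_k$. We bound the expected number of bad points on $\{Z>x\}$ by the Mecke formula~\cite[Theorem~4.1]{LP}, and then split the sum according to whether $\Delta_k\ge1/2$:
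\begin{align*}
\P(Z>x,\ \text{some point is bad})&\le\frac3N\E\sum_{k<\nu}\frac{\one(Z>x-\Delta_k)}{\Delta_k}\\
&\le\frac3N\Bigl(4\E[Z;Z>x-1]+\varepsilon^{-2}\E[Z;Z>x-\tfrac12]\Bigr).
\end{align*}
By~\eqref{haz} and~\eqref{mean}, the ratio of this bound to $\P(Z>x)$ is
\[
O\bigl(n^{-1}x_n^2\ln x_n+n^{-4/5}x_n^{3/2}\sqrt{\ln x_n}\bigr)=o(1).
\]

\smallskip\noindent\emph{Step 4: truncation is negligible.}
Given the first $\nu$ steps, $Z-Z'$ is stochastically dominated by $\varepsilon V$, by (G2). Take $V$ independent of everything else. Using $Z'\le Z$ and~\eqref{haz}, we get
\begin{align*}
e^{-2\lambda\sqrt\varepsilon}\P(Z>x)&\le\P(Z>x+2\sqrt\varepsilon)\le\P(Z'+\varepsilon V>x+2\sqrt\varepsilon)\\
&\le\P(Z'>x+\sqrt\varepsilon)+\P(Z>x)\E\bigl[e^{\lambda\varepsilon V};V>\varepsilon^{-1/2}\bigr].
\end{align*}
As $\lambda=O(\ln n)$, this yields $\P(Z'>x+\sqrt\varepsilon)\ge(1-o(1))\P(Z>x)$.

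Finally, $x_n/(N\varepsilon)=o(\sqrt\varepsilon)$. So for large $n$, if $Z'>x+\sqrt\varepsilon$ and no point is bad, then $C_{n,m}>Nx$ by~\eqref{good}. Together with Step~3, this proves the lower bound.
\end{proof}

\begin{remark}
The conclusion of Theorem~\ref{T:LD} fails for $m=1$ and $x=2\sqrt n$. When $m=1$, a sublist of size $j+1<n$ occurs exactly when the key of rank $j+2$ precedes all smaller keys. These record events are independent. Hence $C_{n,1}=N+\sum_{j=1}^{N-1}j\beta_j$, where the $\beta_j$ are independent Bernoulli variables with means $1/(j+2)$; compare~\cite{HT}.

Take $\theta:=\xi(x-1)$ and $y_j:=(e^{\theta j/N}-1)/(j+2)$. Then $\sum y_j\le I(\theta)$, $\max y_j\to0$, and $\sum y_j^2\sim e^{2\theta}/(2\theta N)\sim2\ln x$. Chernoff's bound gives
\[
\P(C_{n,1}>Nx)\le e^{-\theta(x-1)}\prod_j(1+y_j)\le e^{-\theta(x-1)+I(\theta)}\,x^{-1+o(1)} .
\]
By~\eqref{dB}, the right side equals $x^{-1/2+o(1)}\P(Z(0)>x)$.
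\end{remark}

\end{document}
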